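# All-to-all connectivity in the trapped-ion quantum CCD with logarithmically many control channels

Claude

*Autonomous unpublished manuscript*

In the QCCD (quantum charge-coupled device) architecture [1,2], distant qubits interact by being carried to one another. Pino *et al.* [3] realized it in a linear trap and reordered the $N$ qubits between gate layers by parallel bubble sort. This takes up to $N$ rounds if every pair of neighbors can be told separately whether to swap. If only $k$ zones can swap, it takes at least of order $N^2/k$ rounds. Later wiring schemes keep the sort fast by giving every site its own switch [4,5]. Here we show that control of every site is unnecessary. A linear trap with $k$ fixed control channels, no on-chip switches and no junctions can execute any layer of two-qubit gates in $(1+o(1))(N/2+N\log_2N/k)$ rounds as $N$ and $k$ grow. Each term, including its coefficient, is also a lower bound for every wiring. Thus $\Theta(\log N)$ channels are necessary and sufficient for linear transport time, and any faster growth of $k$ matches, to leading order, the best schedule on a fully wired trap. We also determine the order of the transport cost for whole quantum volume circuits [6] and for square grids. These results are theorems about the architecture. We report no experiment and claim no new quantum volume record.

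The machine of Ref. [3] had six qubits and a quantum volume of 64. Its successors added a race-track geometry [7] and then a storage ring with a junction, reaching 98 qubits [8]. Both save signals by tying storage electrodes together, but they reorder ions only at a few individually driven sites. The WISE proposal [4] and the grid trap of Delaney *et al.* [5] reorder ions everywhere at once with a fixed set of waveforms, using one control bit per site in every round. Wiring electrodes together without such switches has been regarded as too rigid for arbitrary rearrangement [4,9].

We ask for a design that meets four requirements at once: **1** – it uses only the shift, split/combine and swap primitives of Ref. [3], **2** – it has few independently controlled channels, **3** – it has few gate zones and adds no gates to the circuit, and **4** – it is as fast as a fully wired trap. Known schemes with uniform control miss at least one of these. A fixed swap network brings every pair together within $N$ rounds [10], but needs a selectable gate in every zone. A globally driven ring needs only a few controlled sites, but takes up to order $N$ pulses to bring a qubit to one of them [11].

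In this article we meet all four by combining two classical ideas. One is the rearrangeable network of Beneš and its two-coloring rule [12,13]. The other is the ladder of circulating loops from magnetic bubble memories [14]. The closest earlier work we know is by Chung, Luccio and Wong [15], who studied such memories with few switches. Their designs permute $N$ records in order $N\log N$ steps with order $\log N$ switches, and in order $N$ steps with order $\log^2N$ switches. (We quote these orders from memory, and no proof below uses them.) Our contributions are a wiring that realizes the loops by broadcast swaps, a schedule that is optimal up to a constant factor at every channel count, and the sharp coefficients.

The trap is a row of wells, each holding one qubit and its coolant ion. Zone $z$ lies between wells $z$ and $z+1$. We allow up to $2N$ wells, the extra ones holding spectator ions, and take $N$ even. The machine operates as follows.

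**Rounds:** Odd zones act in odd rounds and even zones in even rounds. An acting zone either holds its two qubits in place or exchanges them by combining, rotating and splitting the crystal. This is requirement **1**.

**Channels:** The zones are permanently divided into at most $k$ channels, each containing zones of one parity. All zones of a channel receive the same waveforms, so they all swap or all hold. A fully wired trap of $N$ wells has $k=N-1$, as does a trap with a switch at every zone.

**Gates:** At most $k$ zones are gate zones. In a pause between rounds, any set of nonadjacent gate zones may operate on their qubits. A *layer* is a perfect matching of the qubits with a two-qubit gate on each pair. It is executed once every pair has been gated, and the final order of the ions is free. We count rounds and pauses separately.

The wiring is simple. Cut the row into $B$ blocks of $M$ wells, and cut each block into two equal halves. The zone at the center of each block is a gate zone with its own channel. Every other zone belongs to one of six broadcast channels:

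- the odd zones and the even zones inside the left halves;
- the odd zones and the even zones inside the right halves;
- the odd-numbered and the even-numbered borders between blocks.

**Theorem 1.** *Let $N=BM$, where $B$ is a multiple of 4 and $M\ge4$ is a power of two. With $B+6$ channels, $B$ gate zones and no spectators, this wiring executes any layer, from any starting order, in*

$$\frac N2+M\left(\log_2M+\frac72\right)\tag{1}$$

*rounds and $N/(2B)$ gate pauses. It realizes any permutation of the ions in at most*

$$N+M\,(2\log_2M+3)\tag{2}$$

*rounds.*

The broadcast swaps turn each half-block into a loop that carries its ions past the center, so one controlled zone serves $M$ ions in turn. These zones first sort the qubits within their blocks so that partners circulate in phase. Each set of in-phase ions then runs its own bubble sort along the trap. The sorts interleave without delaying one another, and partners meet halfway. The gain from $N$ to $N/2$ comes from meeting halfway and does not depend on shared wiring. What Theorem 1 shows is that this speed survives the removal of almost all local control.

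No gates are added, and the number of pauses is the least possible with $B$ gate zones. Table I evaluates Eq. (1). With 38 channels, the schedule is shorter than the $N$ rounds of fully wired bubble sort for every power of two from $N=2^7$ to $N=2^{17}$.

| $N$ | $k$ | This work, $k$ channels (any layer) | Bubble sort, $N-1$ channels (worst case) | Swaps in only $k$ zones (mean) |
|---|---|---|---|---|
| 256 | 22 | 248 | 256 | > 246 |
| 1024 | 38 | 784 | 1024 | > 2295 |
| 4096 | 38 | 3392 | 4096 | > 36774 |
| 4096 | 70 | 2656 | 4096 | > 19963 |

TABLE I. Transport rounds per layer. The last column is the lower bound $N(N-2)/(12k)$ for a random layer from a given order (see Methods). It applies to the layout of Ref. [3], in which only gate zones swap, even if linear shifts cost nothing.

No other wiring can do much better. Let $T(N,k)$ be the least number of rounds in which some $k$-channel trap executes every layer from every starting order.

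**Theorem 2.** *As $N\to\infty$, uniformly in $k\ge10$,*

$$(1-o(1))\max\left\{\frac N2,\frac{N\log_2N}{k}\right\}\le T(N,k)\le(1+o(1))\left(\frac N2+\frac{N\log_2N}{k-9}\right).\tag{3}$$

*The upper bound uses $o(N)$ spectators. For each wiring and starting order, the lower bound holds for all but a vanishing fraction of layers.*

In particular,

$$T(N,k)\sim\begin{cases}N\log_2N/k,&1\ll k\ll\log N,\\[2pt] N/2,&k\gg\log N.\end{cases}$$

The second line gives requirements **2**, **3** and **4** together. In the crossover $k=\Theta(\log N)$, the two bounds differ by a factor of at most $2+o(1)$.

The quantum volume (QV) test used in Ref. [3] applies $N$ layers of two-qubit gates on independent, uniformly random matchings. A compiler that sees the whole circuit can choose the starting order, look ahead and overlap layers. These freedoms do not change the scaling.

**Theorem 3.** *For $k\ge10$, there is a $k$-channel trap that runs every $N$-qubit QV circuit in $O(N^2+N^2\log N/k)$ rounds. On any $k$-channel trap, all but a vanishing fraction of QV circuits need $\Omega(N^2+N^2\log N/k)$ rounds. This holds even if the starting order is free and the gates may run in any order that respects each qubit's own sequence. For $1\ll k\ll\log N$, both bounds are $(1+o(1))N^2\log_2N/k$.*

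The construction also extends to a square grid of wells. There the rounds cycle through four classes of zones (horizontal or vertical, odd or even), and each channel lies within one class.

**Theorem 4.** *On a $\sqrt N\times\sqrt N$ grid, with $\sqrt N\ge4$ a power of two and $k\ge204$, the optimal worst-case cost of a layer is $\Theta(\sqrt N+N\log N/k)$ rounds.*

So the $O(\sqrt N)$ time that Ref. [4] obtains with $N$ control bits per round needs only $\Theta(\sqrt N\log N)$ channels.

Several limits bear on a physical implementation. A channel is a bundle of electrode signals, and we count only the channels that drive transport. Shared waveforms work only if the zones are sufficiently alike. Splitting in Ref. [3] required axial fields compensated to a few V/m, so static shims for each zone may still be needed. Every zone must be able to rotate a crystal, and the resulting heat must be removed. For $k\gg\log N$ a layer uses at most $(1+o(1))N^2/4$ swaps, which is also the mean for bubble sort to a random order. Table I shows a gain only beyond a few hundred qubits.

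The lower bounds concern moving ions to execute the given gates. They do not cover teleportation or resynthesis of the circuit. Two constants remain open within the model: the coefficient in the crossover $k=\Theta(\log N)$, and the best cost per layer with lookahead when $k\gg\log N$.

## Methods

**Standard facts:** We use four facts.

- (F1) Every permutation of $\ell$ items on a line is a product $\rho_\ell\cdots\rho_1$, where $\rho_i$ consists of disjoint transpositions $(p,p+1)$ with $p\equiv i\pmod2$. This is odd-even sort [16].
- (F2) The union of two perfect matchings is a disjoint union of even alternating cycles, a shared edge counting as a cycle of length two. Its vertices can therefore be two-colored so that every edge has both colors.
- (F3) A $\Delta$-regular bipartite multigraph splits into $\Delta$ perfect matchings [17].
- (F4) Every permutation of a square grid is a permutation within rows, followed by one within columns, followed by one within rows [18].

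**Loops and passes:** Write $M=2m$ with $m$ even. A *cycle* is an odd round followed by an even round. Number the wells of a half-block $1,\dots,m$ from the left. If both of its interior channels swap during a cycle, its contents move as

$$1\to3\to\cdots\to m-1\to m\to m-2\to\cdots\to2\to1 .$$

We call this a *turn*. It is a single loop of length $m$, on which the two end wells are $m/2$ turns apart. The left halves and the right halves can be turned or held independently.

Centers and borders are even zones. They touch only the end wells of half-blocks, which the interior even zones do not touch. We may therefore regard them as acting just after the turn.

Think of each loop as carrying $m$ slots, indexed modulo $m$. In block $j$, let $L_{j,c}$ be the left slot that is next to the center after $c$ left turns. Let $R_{j,c}$ be the right slot that is next to the center after $c$ right turns. Turns do not change the contents of a slot. After $a$ left turns and $b$ right turns,

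$$\begin{aligned}&\text{center } j\text{ joins }L_{j,a}\text{ and }R_{j,b},\\&\text{border } j\text{ joins }R_{j,b+m/2}\text{ and }L_{j+1,a+m/2}.\end{aligned}\tag{4}$$

Call $s=b-a \pmod m$ the *offset*. Centers and borders hold unless stated otherwise. Turning only one side changes the offset by $\pm1$ in one cycle. A *pass* turns both sides for $m$ cycles. By Eq. (4), it presents each pair $(L_{j,c},R_{j,c+s})$ to its center exactly once. A pass can therefore exchange, or gate, any chosen subset of these pairs.

**Columns and steps:** At offset zero, *column* $c$ is the list of $2B$ slots

$$L_{1,c}\,R_{1,c}\mid L_{2,c}\,R_{2,c}\mid\cdots\mid L_{B,c}\,R_{B,c},$$

where bars mark the borders. By Eq. (4), centers and borders exchange only neighbors within a column. A *step* on a column consists of any chosen center exchanges, followed by an exchange across either all borders or all odd-numbered borders.

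All $m$ columns can take steps concurrently. Turn both sides in every cycle. The column that is at the centers in cycle $u\in\{1,\dots,m\}$ is at the centers in cycles $u+im$ and at the borders in cycles $u+im+m/2$, for $i=0,1,\dots$. In any cycle, each center or border channel sees only one column, so the instructions never conflict. Hence $h$ steps on every column take $(h+\tfrac12)m$ cycles. If a pass at offset zero follows, each column takes its part of that pass in cycle $u+hm$, and the total is $(h+1)m$ cycles.

To follow a column, give its slots the names $X_1,\dots,X_B,Y_1,\dots,Y_B$. Let border exchanges move names together with contents, while center exchanges move only contents. Three arrangements occur:

$$\begin{aligned}
\text{I}:\quad&X_1Y_1\mid X_2Y_2\mid X_3Y_3\mid X_4Y_4\mid\cdots\mid X_BY_B,\\
\text{II}:\quad&X_1X_2\mid Y_1Y_2\mid X_3X_4\mid Y_3Y_4\mid\cdots\mid Y_{B-1}Y_B,\\
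\text{III}:\quad&X_1Y_1\mid X_2X_3\mid Y_2Y_3\mid\cdots\mid Y_{B-2}Y_{B-1}\mid X_BY_B.
\end{aligned}$$

Exchanging across the odd borders toggles between I and II. Exchanging across all borders toggles between II and III. In II, the centers can apply any odd sorting round to the list $X$ and, independently, any odd round to $Y$. In III they can apply any even rounds, with the first and last centers holding. Starting from II, successive steps that use all borders therefore run independent odd-even sorts on $X$ and $Y$, one sorting round per step.

**Gate layers:** Let $m=2^d$, let $\mu$ be the matching to be gated, and start with $a=b=0$. The schedule has three stages.

*Separate the partners.* Apply (F2) to $\mu$ and the matching $\{(L_{j,c},R_{j,c})\}$. Each pair of either matching then has one qubit of color $x$ and one of color $y$. Name every column by arrangement I. Take one step whose center exchanges put the $x$ qubits in $X$, and which uses the odd borders. The columns are now in arrangement II, so every pair of $\mu$ has one member in an odd block and one in an even block. This takes $3m/2$ cycles.

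*Bring partners into the same column.* For $i=0,\dots,d-1$, make a pass at offset $2^i$. Passes keep qubits in their blocks. We maintain the property that, before pass $i$, the slot indices $c$ of partners agree modulo $2^i$. This is trivial for $i=0$.

Pass $i$ offers a perfect matching $\nu$ of the slots. Since $2^{i+1}$ divides $m$, the two indices on an edge of $\nu$ agree modulo $2^i$ and differ in binary digit $i$. Every edge of $\nu$ lies within a block, and every edge of $\mu$ joins blocks of opposite parity. Each alternating cycle of $\mu\cup\nu$ therefore contains an even number of edges of $\mu$. Label these edges $0$ and $1$ alternately, and give each qubit the label of its edge.

The two qubits on any edge of $\nu$ now have different labels. Set that exchange so that each lands in the slot whose digit $i$ equals its label. The lower digits are unchanged, so partners now agree modulo $2^{i+1}$.

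After $d$ passes, partners share a column. Raising the offset through $1,2,4,\dots,m/2$ and on to $m\equiv0$ takes $m$ cycles in all. The stage takes $(d+1)m$ cycles.

*Meet halfway.* Name each column by arrangement II. It holds $B$ pairs, and the qubit in $X_p$ has its partner in $Y_{\sigma(p)}$ for some permutation $\sigma$. Write $\sigma=\rho_B\cdots\rho_1$ by (F1), and put $h=B/2+1$, which is odd. Over $h$ steps, apply the sorting rounds

$$\rho_1,\rho_2,\dots,\rho_h\ \text{ to }X,\qquad \mathrm{id},\rho_B,\rho_{B-1},\dots,\rho_{h+1},\mathrm{id}\ \text{ to }Y.$$

Both sequences have $h$ terms and alternate odd, even, …, odd, as required. Each $\rho_i$ is an involution, so the qubit from $Y_{\sigma(p)}$ ends at index

$$\rho_{h+1}\cdots\rho_B\,\sigma(p)=\rho_h\cdots\rho_1(p).$$

This is also the final index of its partner in $X$.

The first $h-1$ steps use all borders. The last starts in arrangement II and uses the odd borders, so it ends in arrangement I. Every pair now occupies $(L_{j,c},R_{j,c})$ for some $j$ and $c$. One pass gates all pairs, in $m=N/(2B)$ pauses. The stage takes $(B/2+2)m$ cycles.

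The three stages total $m(B/2+d+9/2)$ cycles. Doubling and substituting $d=\log_2M-1$ gives Eq. (1). The colorings and sorts can be computed in $O(N\log N+NB)$ operations.

**Permutations:** Make passes at offsets $1,2,\dots,m/2$, then permute within columns at offset zero, then make passes at offsets $m/2,\dots,2,1$. The number of turns is fixed in advance, so each target well corresponds to a known target slot.

Choose the two passes at offset $2^i$ together, in order of increasing $i$. The passes already chosen determine each qubit's slot before the earlier of the two and its required slot after the later one. By induction, these indices agree modulo $2^i$. The two passes define two perfect matchings of the qubits. Color the qubits $0$ and $1$ by (F2). Set the exchanges so that each qubit leaves the earlier pass, and enters the later one, in a slot whose digit $i$ is its color. This extends the agreement to $2^{i+1}$. After $d$ such choices, only a permutation within each column remains.

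Name the column by arrangement I. By (F2), color its qubits $x$ and $y$ so that every starting center pair and every target center pair has both colors. One step with odd borders puts the $x$ qubits in $X$ and reaches II. By (F1), $B$ steps with all borders bring each qubit to the index of its target block, and they end in II. One more step, with idle centers and odd borders, returns to I. A pass then orders each center pair correctly.

The column part takes $(B+3)m$ cycles. Each outer part takes at most $(d+1)m$ cycles, including offset changes. This gives Eq. (2) and proves Theorem 1.

**Arbitrary sizes:** Now let $m=r2^d$ with $d\ge1$, and let the trap have $n=BM\ge N$ wells. Match the spectators to one another and skip their gates. Run the first two stages of the layer schedule with passes at offsets $1,\dots,2^{d-1}$, then lower the offset to zero. The offset changes take $2^d\le m$ cycles. Partners now have indices that agree modulo $2^d$.

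Fix a residue $c$ modulo $2^d$. Every block has $2r$ slots with this residue. The pairs in these slots form a $2r$-regular bipartite multigraph between odd and even blocks. Split it into $2r$ perfect matchings by (F3), and assign two of them to each of the $r$ columns with residue $c$. Each block then has exactly two qubits assigned to each column, so a permutation within its $2r$ slots realizes the assignment.

Order those slots as

$$L_{j,c},\ R_{j,c},\ L_{j,c+2^d},\ R_{j,c+2^d},\ \dots$$

Consecutive slots are joined alternately by passes at offsets $0$ and $-2^d$. By (F1), $2r$ passes perform the required permutations in all blocks and residues at once. With the offset changes, this adds $(2r+2)m$ cycles. The third stage then applies unchanged, and the number of rounds is at most

$$n/2+M(\log_2M+2r+6).\tag{5}$$

Given large $N$ and $k\ge10$, let $B$ be the largest multiple of 4 with $B+6\le\min\{k,(\log_2N)^2\}$. Put

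$$w=\sqrt{\log_2N},\qquad d=\left\lfloor\log_2\frac{N}{2Bw}\right\rfloor,\qquad r=\left\lceil\frac{N}{2^{d+1}B}\right\rceil.$$

Then $w\le r\le2w+1$ and $N\le n\le(1+1/w)N$. So Eq. (5) is at most $(1+O(1/w))(N/2+N\log_2N/B)$. If $k\le(\log_2N)^2$, then $B\ge k-9$. Otherwise $N\log_2N/B=o(N)$. This proves the upper bound in Eq. (3).

**Distance bounds:** Rank the qubits $1,\dots,N$ from left to right, ignoring spectators. A round changes each rank by at most one, and gated qubits have consecutive ranks. A layer that pairs ranks $1$ and $N$ therefore needs at least $N/2-1$ rounds.

For a random layer, put $v=\lceil N^{2/3}\rceil$ and reveal the partners of the first $v$ qubits one at a time. There are at least $v/2$ reveals. Until one of the last $v$ qubits appears, each reveal produces one of them with probability at least $v/N$. So with probability at least $1-e^{-v^2/(2N)}$, some pair has rank difference at least $N-2v+1$. Such a layer needs at least $N/2-v$ rounds.

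For the last column of Table I, a pair with rank difference $\delta$ needs at least $\delta-1$ rank changes of its members. The mean of $\delta$ is $(N+1)/3$, so a random layer needs at least $N(N-2)/6$ rank changes on average. A swap supplies at most two, and a linear shift supplies none. With $k$ swaps per round, the mean number of rounds is at least $N(N-2)/(12k)$.

**Counting bound:** Fix a wiring and a starting order. Consider circuits of $D$ layers, which have $g=DN/2$ gates. We show that if

$$T+1\le\frac{DN}{k}\log_2\frac{N}{45\log_2N},\tag{6}$$

then $T$ rounds suffice for less than a fraction $2^{-g}$ of the sequences of $D$ matchings. Shorter schedules are included by padding them with holds.

Each channel receives an instruction in at most $(T+1)/2$ rounds. The number of transport schedules is therefore at most

$$2^{k(T+1)/2}\le\left(\frac{N}{45\log_2N}\right)^g.$$

A gate is located by a gate zone and one of the $T+1$ possible pauses. The number of locations is $S\le k(T+1)\le2g\log_2N$. We allow several gates at one location, which covers merging repeated gates on the same pair. The number of multisets of $g$ locations is at most

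$$\binom{S+g}{g}\le\left(\frac{e(S+g)}{g}\right)^g\le(3e\log_2N)^g.$$

The transport schedule and this multiset determine each qubit's ordered list of partners, and hence all $D$ matchings. So at most $(eN/15)^g$ sequences can be executed.

There are $((N-1)!!)^D$ sequences in all. Concavity of the logarithm gives $\ln(2i-1)\ge\frac12\int_{2i-2}^{2i}\ln t\,dt$, and summing gives $(N-1)!!\ge(N/e)^{N/2}$. The executable fraction is thus at most $(e^2/15)^g<2^{-g}$.

Taking $D=1$ and combining with the distance bound proves the lower bound in Eq. (3), which completes Theorem 2. The count uses no geometry. If channels could act in every round instead of alternate rounds, it would weaken by only a factor of two to leading order.

**Quantum volume:** The upper bounds in Theorem 3 follow by running the layer schedule $N$ times. Preparation and measurement need one pass each.

For the lower bounds, take $D=N$. A free starting order multiplies the fraction in the counting bound by at most $(2N)^N$, and $(2N)^N2^{-N^2/2}\to0$. Almost all circuits therefore need $(1-o(1))N^2\log_2N/k$ rounds.

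It remains to prove an $\Omega(N^2)$ bound for every $k$. Put $\tau=\lfloor N/6000\rfloor$, and suppose that a circuit runs in $N\tau$ rounds. Divide the rounds into $N$ windows of length $\tau$, and divide the ranks into consecutive cells of size $\tau$, the last possibly smaller. For each qubit, record its cell at the start of every window and the window in which each of its $N$ gates occurs.

The cell index changes by at most one per window, and the gate windows form a nondecreasing sequence. Each qubit therefore has at most $N\,3^N4^N$ possible records.

Two qubits gated in a window had ranks within $2\tau+1$ of each other at its start, so their cell indices differed by at most three. Given all the records, each qubit thus has at most $7\tau$ possible partners in each layer. This leaves at most $(7\tau)^{N/2}$ matchings per layer. The executable fraction is at most

$$N^N\,12^{N^2}\left(\frac{7e\tau}{N}\right)^{N^2/2}=N^N\left(\frac{1008\,e\,\tau}{N}\right)^{N^2/2}\le N^N2^{-N^2/2},$$

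which tends to zero. This proves Theorem 3.

**Square grids:** Let $K$ be the largest power of two with $K\le\min\{(k-196)/2,\,N/4\}$. Cut the grid into $P=\min\{\sqrt N,K/4\}$ equal horizontal bands. Thread each band with a serpentine path, and wire that path as in Theorem 1 with $B=K/P$ and $M=N/K$. All the bands share the same six broadcast channels. Do the same with vertical bands.

To combine the two wirings, give each center of either wiring its own channel. Group the remaining zones by their horizontal channel (or none), their vertical channel (or none), and their class. This uses at most $2K+7\cdot7\cdot4\le k$ channels. Any round of either wiring can be carried out within four grid rounds, because its swaps are disjoint.

By (F4), any permutation factors into three permutations that each preserve one family of bands. By Eq. (2), each takes

$$O\!\left(\frac NP+\frac{N\log N}{K}\right)=O\!\left(\sqrt N+\frac{N\log N}{k}\right)$$

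rounds. To execute a layer, first bring partners into the same horizontal band and then apply Eq. (1).

Conversely, a pair at opposite corners needs $\Omega(\sqrt N)$ rounds. The counting bound applies unchanged and gives $\Omega(N\log N/k)$. This proves Theorem 4.
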